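\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\psh}{PSH}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\phi}{\varphi}

\begin{document}
\title[Pluripolar hulls of graphs in several variables]
{The pluripolar hull of the graph of a holomorphic function of several variables with pluripolar singularities}
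\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a closed pluripolar subset of a pseudoconvex domain $D$ in $\CC^n$, and let $\Gamma$ be the graph of a holomorphic function on $D\setminus A$. We determine the pluripolar hull of $\Gamma$ over quasi-every point of any irreducible hypersurface $H\subset D$. Either quasi-every fibre is empty or quasi-every fibre is a single point, and a thinness condition decides between the two cases. The proof rests on an approximation principle in which the denominators are not small on $H$.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be holomorphic on $D\setminus A$, where $D\subset\CC^n$ is a pseudoconvex domain and $A\subset D$ is closed and pluripolar, and let $\Gamma$ be the graph of $f$. The \emph{pluripolar hull} $\Gamma^*$ is the set of common $-\infty$ points of all plurisubharmonic functions on $D\times\CC$ that equal $-\infty$ on $\Gamma$. We write $\Gamma^*(z)=\{w:(z,w)\in\Gamma^*\}$ for its fibres.

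For $n=1$ the hull is known. Levenberg, Martin and Poletsky \cite{LMP} asked whether the graph of a function over its domain of existence is always complete pluripolar. Wiegerinck \cite{W1} proved this for isolated singularities, and Edigarian and Wiegerinck \cite{EW1} found a counterexample in general. In \cite{EW2,EW3} they settled the case of a polar set $A$: the fibre over $z\in A$ is non-empty exactly when $\{|f|>M\}$ is thin at $z$ for some $M$, and it is then a single point. The last assertion was deduced from the work of Gamelin and Garnett \cite{GG} on distinguished homomorphisms. Edlund and J\"oricke \cite{EJ} related these results to fine analytic continuation; see also the survey \cite{W2}.

In several variables the pointwise statement is false, as $z_1/z_2$ shows. Moreover, the value $-\infty$ can propagate inside $A\times\CC$, and along sets that carry not even fine analytic structure \cite{EM}. Counting arguments of Bishop's type, as in \cite{HLW}, describe almost every fibre of a hull. They give no information over $A$, which has measure zero.

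We show that the theorem of Edigarian and Wiegerinck holds in every dimension once points are replaced by hypersurfaces. Our main result is Theorem~\ref{main} in Section 5. It states that for every irreducible hypersurface $H\subset D$ exactly one of two things happens. Either $\Gamma^*(z)$ is empty for quasi-every $z\in H$. Or, for quasi-every $z\in H$, some set $\{|f|>M\}$ is plurithin at $z$, the fibre $\Gamma^*(z)$ is a single point, and this point is the fine limit of $f$ along every analytic disc through $z$ that meets $A$ in a polar set. The case of interest is $H\subset A$. The singular set may accumulate at $H$ in an arbitrary way.

The theorem contains a statement of Hartogs type in which hulls do not appear. Suppose that $f$ is finely bounded along one disc through each point of a non-pluripolar subset of $H$, with no relation between the discs. Then $f$ is plurifinely bounded at quasi-every point of $H$. For $A=H$ this gives an extension theorem, Corollary~\ref{levi}. Extension along families of curved discs has been studied by Dinh and by Ivashkovich; see \cite{Iv}.

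The exceptional subsets of $H$ cannot be dispensed with (Example~\ref{ex}). We do not describe the hull over them, nor over parts of $A$ that contain no hypersurface.

Section 2 contains what we need on pluriharmonic measure. In Section 3 we count holomorphic functions that are small near a pluripolar set. Section 4 contains the main tool. It is classical that $f$ can be approximated rapidly by quotients whose denominators are small on $A$; cf.\ \cite{SC}. Such denominators are useless on $H\subset A$. We construct approximations whose denominators are \emph{not} small on $H$, by factoring a matrix function on a circle around $H$ and comparing determinants. Distinguished homomorphisms are not used.

Throughout, $\DD_r$ is the disc $\{|t|<r\}$ and $\DD=\DD_1$. A subset of $H$ is called pluripolar if it is so in the regular part of $H$, and ``quasi-every'' refers to this notion. Since the case $n=1$ is known, we assume that $m=n-1\ge1$.

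\section{Pluriharmonic measure}

Let $\Omega$ be a bounded hyperconvex domain and let $K\subset\Omega$ be compact. The \emph{pluriharmonic measure} of $K$ is
\[
\omega(\cdot,K,\Omega)=-\sup\{u\in\psh(\Omega):u\le0,\ u|_K\le-1\},
\]
extended by $0$ outside $\Omega$. It is the decreasing limit of the pluriharmonic measures of the closed $1/j$-neighbourhoods of $K$. These are continuous, and plurisuperharmonic on $\Omega$; see \cite[Section 4.5]{K}. Hence $\omega(\cdot,K,\Omega)$ is upper semicontinuous, and $\{\omega(\cdot,K,\Omega)\ge\eta\}$ is a compact subset of $\Omega$ for every $\eta>0$.

We need the following facts. The first is due to Levenberg and Poletsky \cite{LP}, and the second is a case of \cite[Lemma 5.12]{EW3}.

\begin{theorem}\label{LP}
Let $K$ be a compact pluripolar subset of a pseudoconvex domain $\widetilde\Omega$.
\begin{enumerate}
\item If $\Omega_j\Subset\widetilde\Omega$ is an increasing exhaustion by hyperconvex domains containing $K$, then the pluripolar hull of $K$ in $\widetilde\Omega$ is $\bigcup_j\{\omega(\cdot,K,\Omega_j)>0\}$.
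\item If $h_1\in\OO(\widetilde\Omega)$ has no zeros on $K$, then the hulls of $K$ in $\widetilde\Omega$ and in $\widetilde\Omega\setminus\{h_1=0\}$ agree off $\{h_1=0\}$.
\end{enumerate}
\end{theorem}

We now fix the notation for the rest of the paper. Let $D,A,f,H$ be as in the introduction. Choose $h\in\OO(D)$ that vanishes on $H$, with $dh\not\equiv0$ on $H$. We may assume that $\partial h/\partial z_1\not\equiv0$ on $H$. Choose $h_1\in\OO(D)$, not identically zero on $H$, that vanishes on $\{\partial h/\partial z_1=0\}$ and on the other components of $\{h=0\}$. Let $K$ be the graph of $f$ over a closed ball that avoids $A\cup\{hh_1=0\}$. Since $D\setminus A$ is connected, $K$ and $\Gamma$ have the same hull.

Removing $\{h_1=0\}$ from $D$ removes a pluripolar subset from $H$. By Theorem~\ref{LP}(2) it does not change the remaining fibres. In proving statements about quasi-every point of $H$ we may therefore assume that
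\[
H=\{h=0\},\qquad \partial h/\partial z_1\ne0\ \text{ on }D .
\]
Then $H$ is a connected Stein manifold, and $\pi(z)=(z_2,\dots,z_n)$ maps it locally biholomorphically to $\CC^m$. We use on $H$ the metric induced by $\pi$.

Let $\Omega=\Omega_0\times\DD_R$ contain $K$, where $\Omega_0\Subset D$ is hyperconvex, and put $\omega=\omega(\cdot,K,\Omega)$. Choose connected open sets
\[
\ol\Omega_0\cap H\subset X\Subset X'\Subset X''\Subset H,
\]
with $X'$ strictly pseudoconvex, and a polydisc $B\subset\CC^m$ centred at $0$ with $\pi(X'')\subset B$. Solving $h=t$ for $z_1$ identifies a neighbourhood of $X''$ in $D$ with $\DD_{2\rho_1}\times X''$, in such a way that $h(t,x)=t$. We take $\rho_1$ so small that $|h|>\rho_1$ on $K$ and that $\ol\Omega_0\cap\{|h|\le\rho_1\}$ is a compact subset of $\ol\DD_{\rho_1}\times X$. For $0\le\rho\le\rho_1$ put
\[
\omega_\rho(x)=\max\{\omega(t,x,w):|t|\le\rho,\ w\in\CC\},\qquad x\in X.
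\]
These functions are upper semicontinuous, have compact support in $X$, and decrease to $\omega_0$ as $\rho\to0$. Finally, let $U$ be the upper semicontinuous regularization of
\[
\sup\{u\in\psh(X):u\le-\omega_0\}.
\]
Then $-1\le U\le0$, and $U\le-\omega_0$ outside a pluripolar set, because negligible sets are pluripolar \cite{BT}. By the maximum principle,
\begin{equation}\label{Uneg}
U<0\text{ on }X\quad\text{if }\{\omega_0>0\}\text{ is not pluripolar.}
\end{equation}

\begin{lemma}\label{slab}
Let $0<\rho<\rho_1$ and let $u$ be plurisubharmonic near $\ol\DD_\rho\times\ol X\times\ol\DD_R$. If $u\le-\omega$ on $\partial\DD_\rho\times X\times\ol\DD_R$, then $u\le-\omega$ on $\ol\DD_\rho\times X\times\ol\DD_R$.
\end{lemma}

\begin{proof}
The maximum principle in $t$ gives $u\le0$, which settles the points outside $\Omega$. Let $v_j\nearrow-\omega$ be the continuous approximations recalled above, and let $\delta>0$. By Dini's argument, $u-\delta<v_j$ on $\ol\Omega\cap\{|h|=\rho\}$ for large $j$. The function equal to $\max\{u-\delta,v_j\}$ for $|h|\le\rho$ and to $v_j$ elsewhere is plurisubharmonic on $\Omega$. It is at most $0$, and equals $-1$ on $K$. Hence $u-\delta\le-\omega$.
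\end{proof}

\begin{lemma}\label{offgraph}
For $0<\eta<1$ there is a compact pluripolar set $A'\supset A\cap\ol\Omega_0$ such that $\omega(z,w)\ge\eta$ implies $z\in A'$ or $w=f(z)$.
\end{lemma}

\begin{proof}
Take a hyperconvex domain $\Omega_1$ with $\Omega_0\Subset\Omega_1\Subset D$, and put $A_1=A\cap\ol\Omega_0$ and $A'=\{\omega(\cdot,A_1,\Omega_1)\ge\eta\}$. This set is compact, and it is pluripolar by Theorem~\ref{LP}(1).

Let $(z_0,w_0)\in\Omega$ with $z_0\notin A'$ and $w_0\ne f(z_0)$. There is a plurisubharmonic $\phi\le0$ on $\Omega_1$ with $\phi(z_0)>-\eta$ and $\phi\le-1$ on a neighbourhood $O$ of $A_1$. Let $O'\Subset O$ be a smaller neighbourhood, and let $\log|w-f(z)|\le C$ on $(\Omega_0\setminus O')\times\DD_R$. For $\tau>0$ put
\[
u=\max\{\phi(z)+\tau(\log|w-f(z)|-C),-1\}
\]
on this set, and $u=-1$ on the rest of $\Omega$. Then $u\le0$ is plurisubharmonic, $u=-1$ on $K$, and $u(z_0,w_0)>-\eta$ for small $\tau$. Thus $\omega(z_0,w_0)<\eta$.
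\end{proof}

\section{Functions that are small near a pluripolar set}

For a polynomial $p$ on $\CC^m$ let $\mathrm M(p)$ be its Mahler measure, the geometric mean of $|p|$ on the unit torus. It is multiplicative, and by \cite{Ma}
\begin{equation}\label{mahler}
\mathrm M(p)\le\sup_{\DD^m}|p|\le2^{m\deg p}\,\mathrm M(p).
\end{equation}
We also use two properties of the Siciak extremal function; see \cite[Chapter 5]{K}. First, if $N\subset\CC^m$ is compact and pluripolar and $a>0$, there is a non-constant polynomial $q$ with $\mathrm M(q)=1$ and $|q|<e^{-a\deg q}$ on $N$. Second, if $E\subset X$ is not pluripolar, there is a constant $C_E$ such that
\begin{equation}\label{BW}
\max_{\ol B}u\le\sup_{\pi(E)}u+C_E
\end{equation}
for all $u\in\psh(\CC^m)$ with $u\le\log^+|y|+O(1)$.

The next lemma is of a kind familiar from the theory of Kolmogorov widths.

\begin{lemma}\label{width}
Let $N$ be a compact pluripolar subset of an $m$-dimensional complex manifold $Y$, and let $\eta>0$. Then $N$ has a neighbourhood $Z$ such that, for all large $k$,
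\[
\sup_Z|P|\le e^{-k}\sup_Y|P|
\]
for all $P$ in a subspace of $H^\infty(Y)$ of codimension at most $\eta k^m$.
\end{lemma}

\begin{proof}
By splitting $N$ into finitely many pieces we may assume that $N\subset\DD^m_{1/2}\subset\DD^m\subset Y$ in a chart. Let $\sup_Y|P|\le1$ and let $T$ be the Taylor polynomial of $P$ of degree $4k$. Then $|T|\le4k+1$ on $\DD^m$, and $|P-T|\le e^{-k}/2$ on $\DD^m_{1/2}$.

Let $\delta>0$ and $a>0$. Choose $q$ as above, of degree $l$, and put $Z=\{x\in\DD^m_{1/2}:|q|<e^{-al}\}$ and $s=\lfloor\delta k/l\rfloor$. The condition that $q^s$ divides $T$ has codimension at most $C\delta k^m$, where $C$ depends only on $m$. We fix $\delta\le1$ with $C\delta\le\eta$. If $T=q^sT_1$, then $\mathrm M(T_1)\le4k+1$. By \eqref{mahler}, $|T|\le(4k+1)2^{4mk}e^{-asl}$ on $Z$. If $a$ is large, this is at most $e^{-k}/2$ for all large $k$.
\end{proof}

For $P\in H^\infty(X)$, an integer $k\ge1$ and $0\le\rho\le\rho_1$ we put
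\[
\|P\|_\rho=\sup_X|P|e^{k\omega_\rho}.
\]
Clearly $\|P\|_0\le\|P\|_\rho\le e^k\|P\|_0$, and the definition of $U$ gives
\begin{equation}\label{PU}
|P|\le e^{kU}\|P\|_0\quad\text{on }X.
\end{equation}
The following lemma is a local form of the continuity of volumes of sup-norm balls; compare \cite{BB}.

\begin{lemma}\label{weights}
For every $\eta>0$ there is $\rho_0\in(0,\rho_1)$ such that, for all large $k$, we have $\|P\|_{\rho_0}\le e^{\eta k}\|P\|_0$ on a subspace of $H^\infty(X)$ of codimension at most $\eta k^m$.
\end{lemma}

\begin{proof}
The set $N=\{U+\omega_0\ge\eta\}$ is compact and pluripolar. Let $Z$ be an open neighbourhood of $N$ as in Lemma~\ref{width}, with $Y=X$. By Dini's argument, $U+\omega_{\rho_0}<\eta$ on $X\setminus Z$ if $\rho_0$ is small. So \eqref{PU} gives $|P|e^{k\omega_{\rho_0}}\le e^{\eta k}\|P\|_0$ on $X\setminus Z$. If $P$ lies in the subspace of Lemma~\ref{width}, then $|P|e^{k\omega_{\rho_0}}\le\sup_X|P|\le\|P\|_0$ on $Z$.
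\end{proof}

\section{An approximation principle}

In the following theorem the essential point is the normalization of $Q$ at $t=0$. We write $Q(t,x)$ for $Q(t,\pi(x))$.

\begin{theorem}[An approximation principle]\label{approx}
Let $\eps,\kappa>0$. There are $\rho\in(0,\rho_1)$, $R_0>R$ and $k_0$ with the following property. Let $k\ge k_0$ and $R_1\ge R_0$. Let $F$ be holomorphic near $\ol\DD_\rho\times\ol{X'}\times\ol\DD_{R_1}$, with $|F|\le1$ on this set. Put
\[
\widetilde F(z)=
\begin{cases}F(z,f(z)),&\text{if }z\notin A\text{ and }|f(z)|\le R_1,\\
0,&\text{otherwise.}\end{cases}
\]
Then there are a function $P$, holomorphic near $\ol\DD_\rho\times\ol X$, and a function $Q(t,y)$, holomorphic near $\ol\DD_\rho\times\CC^m$ and polynomial of degree at most $\kappa k$ in $y$, such that
\begin{enumerate}
\item[(a)] $\max_{\ol B}|Q(0,\cdot)|=1$, $|Q|\le e^{\eps k}$ on $\ol\DD_\rho\times\ol B$, and $|P|\le e^{\eps k}$ on $\ol\DD_\rho\times X$;
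\item[(b)] $|QF-P|\le e^{(\eps-\omega)k}$ on $\ol\DD_\rho\times X\times\ol\DD_R$;
\item[(c)] $|Q\widetilde F-P|\le e^{(\eps+U)k}$ on $\partial\DD_\rho\times X$.
\end{enumerate}
\end{theorem}

We use the matrix Fej\'er--Riesz theorem \cite{Ro}: a trigonometric polynomial on a circle with positive definite matrix values has the form $\Theta^*\Theta$, where $\Theta$ is a matrix polynomial that is invertible on the closed disc.

The \emph{determinant} of a Hermitian norm will mean the square root of its Gram determinant in a fixed basis. By the minimax principle, if $a,b\ge1$ and one Hermitian norm is at most $b$ times another, and at most $a$ times the other on a subspace of codimension $p$, then the ratio of their determinants is at most $a^{\dim}b^p$.

\begin{proof}[Proof of Theorem \ref{approx}]
We write $a\lesssim b$ if $a\le Ck^Cb$, where $C$ does not depend on $k$, $t$, $R_1$, $F$ or the functions being estimated.

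\emph{Step 1: denominators and numerators.} Let $\cQ$ be the space of polynomials on $\CC^m$ of degree at most $\kappa k$. Let $\|\cdot\|$ be the normalized $L^2$ norm on the distinguished boundary of $B$. Then $\dim\cQ\ge(\kappa k)^m/m!$ and $\|Q\|\le\max_{\ol B}|Q|\lesssim\|Q\|$.

By the Schwarz lemma there are a finite subset of $X'$ and an integer $b$ such that
\begin{equation}\label{tail}
\sup_X|g|\lesssim e^{-k}\|g\|_{L^2(X')}
\end{equation}
for every $g$ in the Bergman space of $X'$ that vanishes to order $bk$ on this subset. Let $\cN$ be the orthogonal complement, in the Bergman space, of the space of these $g$. Then $\dim\cN\le C_1k^m$, where $C_1$ depends only on $X$ and $X'$. Fix $\eta\in(0,1)$ with
\begin{equation}\label{eta}
\eta\le\eps/4,\qquad (2C_1+2)\,m!\,\eta\le\eps\kappa^m/4,
\end{equation}
and let $\rho_0$ be given by Lemma~\ref{weights}. By John's ellipsoid theorem there are Hermitian norms $|\cdot|_s$ on $\cN$, for $s=0$ and $s=\rho_0$, with $\|P\|_s\le|P|_s\lesssim\|P\|_s$.

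\emph{Step 2: a circle and a cut-off.} Let $A'$ be given by Lemma~\ref{offgraph}. By Josefson's theorem some $\phi\in\psh(\CC^n)$, $\phi\not\equiv-\infty$, equals $-\infty$ on $A\cup A'$. Choose $x_0\in X''$ with $\phi(\cdot,x_0)\not\equiv-\infty$. Almost every circle $|t|=\rho$ avoids a given polar set, so we can choose $\rho<\rho_0$ with $\phi(t,x_0)>-\infty$ for all $|t|=\rho$. Then all slices $S_t$ of the compact set
\[
S=(A\cup A')\cap(\partial\DD_\rho\times\ol{X'})
\]
are pluripolar in $X''$.

Apply Lemma~\ref{width} to each $S_t$, with $Y=X''$. The neighbourhood so obtained also contains the nearby slices. By compactness, $S$ has a neighbourhood $Z$ in $\partial\DD_\rho\times X''$ each of whose slices lies in one of finitely many of these neighbourhoods. Choose smooth functions $\chi,\psi$ on $\partial\DD_\rho\times X''$, with values in $[0,1]$, such that $\chi=0$ near $S$, $\psi=1$ near $\supp(1-\chi)$, and $\psi$ has compact support in $Z$. Let $R_0>R$ exceed the maximum of $|f|$ on $\supp\chi\cap(\partial\DD_\rho\times\ol{X'})$. Then $\chi\widetilde F$ is smooth on $\partial\DD_\rho\times\ol{X'}$.

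\emph{Step 3: a family of norms.} For $|t|=\rho$ and $Q\in\cQ$ let $\Pi_tQ$ be the orthogonal projection of $\chi(t,\cdot)Q\widetilde F(t,\cdot)\in L^2(X')$ onto $\cN$. On $\cQ\oplus\cN$ consider the Hermitian norms
\[
\|(Q,P)\|_{(t)}^2=\|Q\|^2+e^{2k}\int_{X''}\psi(t,\cdot)|Q|^2+|P-\Pi_tQ|_{\rho_0}^2 .
\]
They depend continuously on $t$.

Suppose that $\|(Q,P)\|_{(t)}\le1$. The mean value inequality gives $|Q|\lesssim e^{-k}$ on $\supp(1-\chi(t,\cdot))$. Hence $|\bar\partial_x(\chi Q\widetilde F)|\lesssim e^{-k}$ on $X'$. By H\"ormander's estimate \cite{Ho}, $\chi Q\widetilde F$ differs from its Bergman projection by $\lesssim e^{-k}$ in $L^2(X')$. By the interior estimate for $\bar\partial$, the same holds uniformly on $X$. Together with \eqref{tail} this yields
\begin{equation}\label{proj}
|\Pi_tQ-\chi Q\widetilde F|\lesssim e^{-k}\quad\text{on }X.
\end{equation}
Now $|P-\Pi_tQ|\le e^{kU}$ by \eqref{PU}, and $U\ge-1$. So
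\begin{equation}\label{onX}
|Q\widetilde F-P|\lesssim e^{kU},\qquad |P|\lesssim1\qquad\text{on }\{t\}\times X .
\end{equation}
We claim also that
\begin{equation}\label{onOmega}
|QF-P|\lesssim e^{(\eta-\omega)k}\qquad\text{on }\{t\}\times X\times\ol\DD_R .
\end{equation}
Where $\omega\le\eta$ this is clear. At a point $(z,w)$ with $\omega>\eta$ we have $\chi(z)=0$ or $w=f(z)$, by Lemma~\ref{offgraph}. In both cases
\[
|QF-\chi Q\widetilde F|=(1-\chi)|QF|\lesssim e^{-k}.
\]
Moreover $|P-\Pi_tQ|\le e^{-k\omega_{\rho_0}}\le e^{-k\omega}$. So \eqref{onOmega} follows from \eqref{proj}.

\emph{Step 4: factorization.} Approximate the matrix of $\|\cdot\|_{(t)}^2$ by a trigonometric polynomial and factor it. We obtain a matrix polynomial $\Theta(t)$, invertible for $|t|\le\rho$, such that
\[
\tfrac12\|\xi\|_{(t)}\le|\Theta(t)\xi|\le2\|\xi\|_{(t)},\qquad|t|=\rho,\quad\xi\in\cQ\oplus\cN .
\]
Put $\nu(\xi)=|\Theta(0)\xi|$. Every $\xi$ has the holomorphic extension
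\begin{equation}\label{ext}
(Q(t,\cdot),P(t,\cdot))=\Theta(t)^{-1}\Theta(0)\xi ,
\end{equation}
which equals $\xi$ at $t=0$ and has $\|\cdot\|_{(t)}$-norm at most $2\nu(\xi)$ for $|t|=\rho$. By \eqref{onOmega} and Lemma~\ref{slab}, this extension satisfies
\begin{equation}\label{inside}
|QF-P|\lesssim\nu(\xi)e^{(\eta-\omega)k}\qquad\text{on }\ol\DD_\rho\times X\times\ol\DD_R .
\end{equation}
Take $\xi=(0,P_0)$ and $t=0$, and maximize over $w$. We find
\begin{equation}\label{lower}
|P_0|_0\lesssim e^{\eta k}\nu(0,P_0),\qquad P_0\in\cN .
\end{equation}

\emph{Step 5: determinants.} We use a $\|\cdot\|$-orthonormal basis of $\cQ$ and any basis of $\cN$. In the inequalities of this step we omit terms $O(k^m\log k)$.

The map $(Q,P)\mapsto(Q,P-\Pi_tQ)$ has determinant $1$. By the choice of $Z$, the second term of $\|\cdot\|_{(t)}^2$ is $\lesssim\|Q\|^2$ on a subspace of $\cQ$ of codimension at most $\eta k^m$. It is $\lesssim e^{2k}\|Q\|^2$ on all of $\cQ$. Hence, using also Lemma~\ref{weights},
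\[
\log\det\|\cdot\|_{(t)}\le\eta k^{m+1}+\log\det|\cdot|_{\rho_0}\le(C_1+2)\eta k^{m+1}+\log\det|\cdot|_0 .
\]
By the maximum principle for $\det\Theta$, the same bound holds for $\log\det\nu$. On the other hand, \eqref{lower} gives
\[
\log\det(\nu|_{\cN})\ge\log\det|\cdot|_0-C_1\eta k^{m+1}.
\]
The determinant of $\nu$ is the product of that of $\nu|_\cN$ and that of the quotient norm on $\cQ$. So the logarithm of the latter determinant is at most $(2C_1+2)\eta k^{m+1}$.

By \eqref{eta}, the smallest singular value of the quotient norm is $\lesssim e^{\eps k/4}$. Thus there is $\xi=(Q_0,P_0)$ with $\|Q_0\|=1$ and $\nu(\xi)\lesssim e^{\eps k/4}$. Extend $\xi$ by \eqref{ext} and divide by $\max_{\ol B}|Q_0|\ge1$. For large $k$, properties (a)--(c) follow from \eqref{onX}, \eqref{inside} and the maximum principle in $t$.
\end{proof}

\section{The hull over a hypersurface}

\begin{definition}
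We call $f$ \emph{plurifinely bounded} at $z\in D$ if some set $\{|f|>M\}$ is plurithin at $z$. This means that there are a plurisubharmonic function $\Phi$ near $z$ and a number $c<\Phi(z)$ with $\Phi\le c$ on $\{|f|>M\}$ near $z$.

An \emph{admissible disc} at $z$ is a holomorphic map $\gamma:\DD\to D$ such that $\gamma(0)=z$ and $\gamma^{-1}(A)$ is polar. We call $f$ \emph{finely bounded along} $\gamma$ if some set $\{|f\circ\gamma|>M\}$ is thin at $0$.
\end{definition}

By Josefson's theorem, almost every complex line through $z$ gives an admissible disc. If $f$ is plurifinely bounded at $z$, it is finely bounded along every admissible disc at $z$.

\begin{theorem}\label{main}
Let $D\subset\CC^n$ be a pseudoconvex domain, $A\subset D$ a closed pluripolar set, $f\in\OO(D\setminus A)$, and $H\subset D$ an irreducible analytic hypersurface. The following conditions are equivalent:
\begin{enumerate}
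\item the set $\{z\in H:\Gamma^*(z)\ne\varnothing\}$ is not pluripolar in $H$;
\item the set of $z\in H$ at which $f$ is finely bounded along some admissible disc is not pluripolar in $H$;
\item $f$ is plurifinely bounded at quasi-every point of $H$;
\item for quasi-every $z\in H$ the fibre $\Gamma^*(z)$ consists of one point, and this point is the fine limit of $f\circ\gamma$ at $0$ for every admissible disc $\gamma$ at $z$.
\end{enumerate}
\end{theorem}

We first prove two theorems, under the normalization of Section 2. The first one holds whether or not (1)--(4) are satisfied.

\begin{theorem}\label{unique}
The fibre $\Gamma^*(z)$ has at most one point for quasi-every $z\in H$.
\end{theorem}

\begin{proof}
Suppose not. By Theorem~\ref{LP}(1) there are $\Omega$, a number $\beta>0$ and a non-pluripolar set $E\subset X$ with the following property. For each $x\in E$ there are $w_1,w_2$ with $|w_1-w_2|\ge\beta$ and $\omega(0,x,w_j)\ge\beta$ for $j=1,2$.

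Choose $\eps,\kappa$ with $\eps+C_E\kappa<\beta$, and apply Theorem~\ref{approx} to $F=w/R_0$, with $R_1=R_0$. Subtracting the estimates (b) at the two points, we get
\[
|Q(0,x)|\le2R_0\beta^{-1}e^{(\eps-\beta)k},\qquad x\in E.
\]
By (a) and \eqref{BW}, $1\le2R_0\beta^{-1}e^{(C_E\kappa+\eps-\beta)k}$. This is false for large $k$.
\end{proof}

\begin{theorem}\label{thin}
If $\{z\in H:\Gamma^*(z)\ne\varnothing\}$ is not pluripolar, then $f$ is plurifinely bounded at quasi-every point of $H$.
\end{theorem}

We apply Theorem~\ref{approx} to functions $F$ that are as large as possible on the graph. This forces the denominators to be small on a collar around the set where $f$ is large.

\begin{proof}
It suffices to show that every non-pluripolar set $E\Subset H$ contains a point at which $f$ is plurifinely bounded.

\emph{Step 1: the constants.} Let $V\ge0$ be a continuous plurisubharmonic exhaustion function of $H$ that vanishes on an open set $X_0\supset\ol E$. Put $X_1=\{V\le2\}$. By Theorem~\ref{LP}(1) we can choose $\Omega$ so that $\{\omega_0>0\}$ is not pluripolar. Choose $X$ so large that it also contains $X_1$. By \eqref{Uneg}, $U\le-\beta$ on $X_1$ for some $\beta>0$. Put
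\[
\theta=\frac{\beta}{2(2+\max_{\ol{X'}}V)},\qquad\eps=\frac\theta8,
\]
and choose $\kappa$ with $C_E\kappa<\eps/2$. Let $\rho$ and $R_0$ be given by Theorem~\ref{approx}.

\emph{Step 2: an extremal function on the graph.} For $R_2>R_1\ge R_0$ put
\begin{gather*}
\cK=\ol\DD_\rho\times\ol{X'}\times\ol\DD_{R_2},\qquad
\cK_0=\Gamma\cap(\partial\DD_\rho\times\ol{X'}\times\ol\DD_{R_1}),\\
W=\DD_\rho\times X_0,\qquad G=\{z\in W\setminus A:|f(z)|<R_2\}.
\end{gather*}
Let $\cC$ be the class of continuous plurisubharmonic functions $u$ near $\cK$ such that $u\le1+V$ on $\cK$ and $u\le V$ on $\cK_0$. It is closed under maxima. Define
\[
v(z)=\sup_{u\in\cC}u(z,f(z)),\qquad z\in G.
\]
Then $0\le v\le1$. The regularization $v^*$ is plurisubharmonic and equals $v$ almost everywhere. Since $\log^+(|w|/R_1)/\log(R_2/R_1)$ belongs to $\cC$,
\begin{equation}\label{vlarge}
v>\tfrac12\quad\text{on }G\cap\{|f|>M\},\qquad\text{where }M=\sqrt{R_1R_2}.
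\end{equation}

For almost every $x\in X_0$ the slice $A_x=\{t:(t,x)\in A\}$ is polar. For such $x$, the two constants theorem shows that $1-v(t,x)$ is at least the harmonic measure at $t$, in the slice $G_x$, of the set $\{|t|=\rho,\ |f(t,x)|<R_1\}$. If we let first $R_2\to\infty$ and then $R_1\to\infty$, this harmonic measure tends to $1$ for every $t\in\DD_\rho\setminus A_x$. Hence the complement in $W$ of the open set
\[
O_2=\{z\in G:v^*(z)<\tfrac12\}
\]
can be given arbitrarily small volume. Fix a compact neighbourhood $W'\subset W$ of $\{0\}\times\ol E$. By the mean value inequality we can fix $R_1$ and $R_2$ so that
\begin{equation}\label{mean}
u\in\psh(W),\quad 0\le u\le2\eps,\quad u|_{O_2}=0\quad\Longrightarrow\quad u\le\eps/2\ \text{ on }W'.
\end{equation}

\emph{Step 3: the functions $F$.} We construct integers $k_s\to\infty$ and functions $F_s$, holomorphic near $\cK$, such that
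\begin{gather}
|F_s|\le e^{\beta k_s/2}\ \text{ on }\cK,\qquad|F_s|\le e^{\theta k_s(V+2/s)}\ \text{ on }\cK_0,\label{Fbound}\\
\frac1{k_s}\log|F_s(z,f(z))|\longrightarrow\theta v^*(z)\quad\text{in }L^1_{\rm loc}(G).\label{Flimit}
\end{gather}
Choose $z_j\in G$ so that the points $(z_j,v(z_j))$ are dense in the graph of $v$, and put $p_j=(z_j,f(z_j))$. For $s\ge2$ take $u_s\in\cC$ with $u_s(p_j)\ge v(z_j)-1/s$ for $j\le s$. The set $\cK$ has a basis of Stein neighbourhoods. So Bremermann's theorem \cite{Br} gives functions $g_j$, holomorphic near $\cK$, and numbers $\nu_j>0$, such that $\nu_j^{-1}\log|g_j|$ is at most $u_s+1/s$ on $\cK$ and at least $u_s-1/s$ at $p_j$. Put
\[
F_s=\sum_{j\le s}\zeta_jg_j^{\lfloor\theta k_s/\nu_j\rfloor},\qquad|\zeta_j|\le1 .
\]
If the $\zeta_j$ are independent and uniformly distributed in $\DD$, the probability that $|F_s(p_j)|$ is less than $\delta$ times the modulus of $g_j(p_j)^{\lfloor\theta k_s/\nu_j\rfloor}$ is at most $\delta^2$. So we can choose them so that this happens for no $j\le s$, with $\delta=1/(2s)$.

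If $k_s$ is large, $(\theta k_s)^{-1}\log|F_s|$ is then at most $u_s+2/s$ on $\cK$, and at least $v(z_j)-3/s$ at $p_j$ for $j\le s$. This gives \eqref{Fbound}. Every $L^1_{\rm loc}$ limit of the restrictions to the graph is at most $v^*$, and at least $v(z_j)$ at each $z_j$. By upper semicontinuity it equals $v^*$. This gives \eqref{Flimit}.

\emph{Step 4: the denominators.} Write $k=k_s$ and $F=F_s$. Apply Theorem~\ref{approx} to $e^{-\beta k/2}F$ and multiply the numerator by $e^{\beta k/2}$. We obtain $Q=Q_s$ and $P=P_s$ with
\begin{align}
|QF-P|&\le2e^{(\eps+\beta/2)k}&&\text{on }\ol\DD_\rho\times X\times\ol\DD_{R_2},\label{err1}\\
|Q\widetilde F-P|&\le e^{(\eps-\beta/2)k}&&\text{on }\partial\DD_\rho\times X_1.\label{err2}
\end{align}
Consider
\[
u_0=\frac12+\frac1{\beta k}\log\frac{|QF-P|}{2e^{\eps k}} .
\]
By \eqref{err1} and \eqref{err2}, $u_0\le1$ on the part of $\cK$ over $X_1$, and $u_0\le0$ on the part of $\cK_0$ over $X_1$. Therefore the function equal to $\max\{u_0,V\}$ where $V<2$, and to $V$ where $V>3/2$, belongs to $\cC$. Hence $u_0(z,f(z))\le v(z)$ on $G$, and so
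\[
|Q(z)F(z,f(z))-P(z)|\le2e^{\eps k},\qquad z\in O_2 .
\]
Next, $V=0$ on $X_0$. So \eqref{Fbound}, \eqref{err2} and the maximum principle in $t$ give $|P|\le2e^{(\eps+2\theta/s)k}$ on $W$. Thus
\begin{equation}\label{QF}
|Q(z)F(z,f(z))|\le4e^{(\eps+2\theta/s)k},\qquad z\in O_2 .
\end{equation}

By (a), a subsequence of $k_s^{-1}\log|Q_s|$ converges in $L^1_{\rm loc}(\DD_\rho\times\CC^m)$ to a plurisubharmonic function $\Phi$. We have $\Phi\le\eps$ on $\DD_\rho\times\ol B$ and $\Phi\le\kappa\log^+|y|+O(1)$. By Hartogs' lemma, $\max_{\ol B}\Phi(0,\cdot)\ge0$. We regard $\Phi$ as a function on $W$, by means of $\pi$. By \eqref{BW} there is $x\in E$ with
\begin{equation}\label{atE}
\Phi(0,x)>-\eps/2 .
\end{equation}
From \eqref{Flimit} and \eqref{QF} we get $\Phi+\theta v^*\le\eps$ almost everywhere on $O_2$, hence everywhere on $O_2$. In particular
\begin{equation}\label{collar}
\Phi\le-\eps\quad\text{on }\{z\in G:\tfrac14<v^*(z)<\tfrac12\}.
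\end{equation}

\emph{Step 5: filling in the collar.} The set
\[
O_1=\{z\in G:v^*(z)>\tfrac14\}\cup\{z\in W\setminus A:|f(z)|>M\}
\]
meets every complex line in a finely open set, and $O_1\cup O_2=W\setminus A$. By \eqref{vlarge}, $O_1\cap O_2$ is the set in \eqref{collar}. Hence
\[
u=\max\{\Phi+\eps,0\}\ \text{ on }O_1,\qquad u=0\ \text{ on }O_2
\]
is well defined, and $0\le u\le2\eps$. It is upper semicontinuous, because $O_2$ is open. On each line it agrees, locally in the fine topology, with a subharmonic function. A bounded finely subharmonic function on an open set is subharmonic \cite[\S9]{Fu}. So $u$ is plurisubharmonic on $W\setminus A$, and being bounded it extends across $A$.

Now \eqref{mean} gives $u\le\eps/2$ on $W'$. Thus $\Phi\le-\eps/2$ on $W'\cap\{|f|>M\}$. By \eqref{atE}, the set $\{|f|>M\}$ is plurithin at $(0,x)$.
\end{proof}

It remains to produce points of the hull. For this we use the theorem in one variable.

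\begin{lemma}\label{disc}
If $f$ is finely bounded along an admissible disc $\gamma$ at $z$, then $f\circ\gamma$ has a fine limit $c$ at $0$, and $c\in\Gamma^*(z)$.
\end{lemma}

\begin{proof}
We may assume that $z\in A$. The real and imaginary parts of $f\circ\gamma$ are bounded and harmonic on an open set whose complement is thin at $0$. By Brelot's theorem on irregular boundary points \cite{Bre}, $f\circ\gamma$ has a fine limit $c$.

Let $\Delta$ be a disc centred at $c$. Then $\{f\circ\gamma\notin\Delta\}$ is thin at $0$. By \cite[Theorem 5.11]{EW3}, the hull in $\DD\times\CC$ of the graph of $f\circ\gamma$ contains a point of $\{0\}\times\ol\Delta$. By \cite[Theorem 5.10]{EW3}, it has at most one point over $0$. As $\Delta$ is arbitrary, this point is $(0,c)$. Composing plurisubharmonic functions with $(\zeta,w)\mapsto(\gamma(\zeta),w)$, we see that $c\in\Gamma^*(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
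Lemma~\ref{disc} gives $(2)\Rightarrow(1)$, and Theorem~\ref{thin} gives $(1)\Rightarrow(3)$. Lemma~\ref{disc} and Theorem~\ref{unique} give $(3)\Rightarrow(4)$. Finally $(4)\Rightarrow(2)$, because there are admissible discs at every point.
\end{proof}

The following corollary extends to several variables the result of \cite{W1} on isolated singularities.

\begin{corollary}\label{levi}
Let $H$ be an irreducible hypersurface in a pseudoconvex domain $D$, and suppose that $f\in\OO(D\setminus H)$ does not extend holomorphically to $D$. Then $\Gamma^*(z)=\varnothing$ for quasi-every $z\in H$. In particular, the points of $H$ that are centres of discs, not contained in $H$, on which $f$ is bounded form a pluripolar subset of $H$.
\end{corollary}

\begin{proof}
Otherwise condition (3) of Theorem~\ref{main} holds with $A=H$. Near a regular point of $H$ choose coordinates $(t,x)$ with $H=\{t=0\}$. A set that is thin at $0$ misses arbitrarily small circles centred at $0$. So for quasi-every $x$ the isolated singularity of $f(\cdot,x)$ is removable. The negative Laurent coefficients of $f$ are holomorphic in $x$, and therefore vanish identically. Thus $f$ extends across the regular part of $H$. The singular part has codimension at least two and is removable.
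\end{proof}

\begin{remark}
Conditions (2) and (3) make sense in any domain $D$, and are equivalent there as well. Indeed, we may apply Theorem~\ref{main} in coordinate polydiscs that cover the regular part of $H$, and use that this part is connected.
\end{remark}

\begin{example}\label{ex}
Exceptional points occur in both alternatives of Theorem~\ref{main}. Let $D=\CC^2$, with coordinates $(t,x)$, and $H=\{t=0\}$. For $f=t/x$ conditions (1)--(4) hold, and $\Gamma^*(0,0)=\CC$.

We show next that, when they fail, the set $\{x:\Gamma^*(0,x)\ne\varnothing\}$ can be any non-empty compact polar set $Y\subset\DD$. For $k\ge2$ take a monic polynomial $q_k$ of degree $l_k$, with zeros in $Y$, such that $|q_k|\le e^{-k^4l_k}$ on $Y$. Passing to powers, we may assume that $l_{k+1}\ge k^3l_k$. Put $p_k=k^{l_k}q_k$, $a_k=e^{-8kl_k}$ and
\[
f(t,x)=\sum_{k\ge2}\frac{a_kp_k(x)}{a_k-t}.
\]
Since $|p_k(x)|\le a_k^{-1/4}$ for $|x|\le k$, the function $f$ is holomorphic off $A=\{0,a_2,a_3,\dots\}\times\CC$.

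Let $x\in Y$. Then $|p_k(x)|\le e^{-k^4l_k/2}$, so $f(\cdot,x)$ is bounded off the discs $|t-a_k|\le a_ke^{-k^4l_k/4}$. The subharmonic function $\sum_k(k^3l_k)^{-1}\log|t-a_k|$ is finite at $0$ and at most $-k/4$ on the $k$-th disc. So the union of the discs is thin at $0$, and $\Gamma^*(0,x)\ne\varnothing$ by Lemma~\ref{disc}.

Conversely, let $w\in\Gamma^*(0,x)$. Then $\omega(0,x,w)>0$ for some $\Omega$. Let $f_k$ be the partial sum of the series up to the index $k$. The polynomial $(w-f_k)\prod_{j\le k}(1-t/a_j)$ has modulus at most $e^{Ck^2l_k}$ on $\Omega$, and at most $e^{Ck^2l_k-6k^4l_k}$ on $K$. By the definition of $\omega$, its value $w-\sum_{j\le k}p_j(x)$ at $(0,x,w)$ tends to $0$. Hence $p_k(x)\to0$. Since $|p_k(x)|\ge(k\dist(x,Y))^{l_k}$, it follows that $x\in Y$.
\end{example}

\end{document}
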